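\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\ty}{\nabla\mathrm{Y}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Conway--Gordon identities for arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M15, Secondary 05C10, 05C50, 57K14}
\keywords{spatial graphs, Conway--Gordon theorem, $D_4$ lemma, Colin de Verdi\`ere invariant}

\begin{document}

\begin{abstract}
We extend the integral Conway--Gordon theorem to arbitrary graphs: every symmetric matrix of nullity at least five on a graph gives an explicit identity between the knots and the links in each of its embeddings. We deduce a sharp Conway--Gordon theorem for $K_{n,n}$ and an algebraic characterization of intrinsic linking.
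\end{abstract}

\maketitle

\section*{Introduction}

Conway and Gordon~\cite{cg} proved that the linking numbers in any embedding of $K_6$ in $S^3$ have an odd sum, as do the Arf invariants of the Hamiltonian cycles in any embedding of $K_7$. Nikkuni~\cite{N} found that these congruences are reductions of identities over the integers. For $K_6$ the identity is
\[
\sum_{\text{6-cycles}} a_2-\sum_{\text{5-cycles}} a_2=\frac12\sum \lk^2-\frac12,
\]
where $a_2$ is the coefficient of $z^2$ in the Conway polynomial.

The problem of extending this to other graphs has been approached one graph or family at a time. O'Donnol~\cite{O} treated $K_{3,3,1}$, and Hashimoto and Nikkuni~\cite{HN} treated $K_{3,3,1,1}$. Nikkuni and Taniyama~\cite{NT} showed how to carry an identity through a $\ty$ move. The most general result we know is that of Morishita and Nikkuni~\cite{MN}, who gave an identity for every complete graph. Shimabara~\cite{Sh} found a congruence that forces a knotted Hamiltonian cycle in $K_{5,5}$, but we know of no earlier integral formula for all $K_{n,n}$, and of no rule that predicts the coefficients for a general graph.

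In this paper we give such a rule. We start from the $D_4$ lemma of Foisy~\cite{F} and Taniyama and Yasuhara~\cite{ty}, which is the tool Goldberg, Mattman, and Naimi~\cite{GMN} use to turn pairs of links into knots. That lemma evaluates a signed sum of $a_2$ over sixteen cycles in terms of linking numbers. We show that it is the special case, for the $4\times4$ zero matrix, of a statement about determinants.

We need some terminology. Graphs are finite and loopless, but may have parallel edges. Embeddings are piecewise linear. A \dfn{multicycle} is a union of disjoint cycles, possibly empty, and a \dfn{pair} is a multicycle with two components. A \dfn{weighting} of $G=(V,E)$ assigns a real number $w_e$ to each edge and a real number $M_{vv}$ to each vertex. For $u\ne v$, let $M_{uv}$ be minus the sum of the weights of the edges joining $u$ and $v$. The \dfn{nullity} of the weighting is that of the symmetric matrix $M$. For a subgraph $H$, set
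\[
w(H)=\prod_{e\in E(H)}w_e,\qquad \omega(H)=w(H)\det M[V\setminus V(H)].
\]
Here $M[U]$ is the principal submatrix on $U$, and the empty determinant is $1$. Finally, let $\tau=\sum_C\omega(C)$, summed over all cycles $C$.

\begin{theorem}\label{main}
Given a weighting of $G$ with nullity at least five, every embedding of $G$ satisfies
\[
\sum_{\text{\rm cycles }C}\omega(C)\,a_2(C)=\frac12\sum_{\text{\rm pairs }L}\omega(L)\lk(L)^2+\frac{\tau}{24}.
\]
\end{theorem}

For nullity four there is one further term, the square of a Simon-type invariant (Proposition~\ref{four}). Table~\ref{tbl} shows how earlier identities arise. Except for $D_4$, all edge weights there are $1$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|c|l|}\hline
Graph & Diagonal of $M$ & Nullity & Identity\\ \hline\hline
$D_4$ & $0$ & 4 & \cite{F,ty}\\ \hline
$K_5$ & $-1$ & 4 & \cite{MT}\\ \hline
$K_{3,3}$ & $0$ & 4 & \cite{MT}\\ \hline
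$K_6$ & $-1$ & 5 & \cite{N}\\ \hline
$K_{3,3,1}$ & $-2$ at the apex, else $0$ & 5 & \cite{O}\\ \hline
$K_n$ & $-1$ & $n-1$ & \cite{MN}, after telescoping\\ \hline
$K_{n,n}$ & $0$ & $2n-2$ & Theorem~\ref{bip}\\ \hline
\end{tabular}
\caption{Some weightings and their identities.}\label{tbl}
\end{center}
\end{table}

Theorem~\ref{main} is the second order part of a result about the Kauffman bracket. Normalize the bracket so that the empty diagram has value $1$ and a crossingless circle has value $-A^2-A^{-2}$. For a multicycle $L$, let
\[
p(L)=\sum_{F}\ \prod_{e\in F}(-w_e^2)\prod_{v\notin V(L)\cup V(F)}M_{vv},
\]
where $F$ runs over all matchings of $G-V(L)$.

\begin{theorem}\label{bracket}
Given a weighting of $G$ with nullity $k$, and any diagram of an embedding of $G$, the Laurent polynomial
\[
Z(A)=\sum_{\text{\rm multicycles }L}w(L)\,p(L)\,\langle L\rangle
\]
is divisible by $(A+1)^{\lceil k/2\rceil}$.
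\end{theorem}

We give two applications. For an embedding of $K_{n,n}$, let $S_j$ be the sum of $a_2$ over the cycles of length $2j$, and let $\Lambda$ be the sum of $\lk^2$ over the pairs of disjoint $4$-cycles.

\begin{theorem}\label{bip}
For $n\ge4$, every embedding of $K_{n,n}$ satisfies
\[
S_n-(n-3)!^2\,S_3=(n-3)\,(n-4)!^2\left(\frac{\Lambda}{2}-\binom n4\binom{n-1}3\right).
\]
Moreover, $S_n$ is divisible by $(n-3)(n-4)!^2$. If the edges are straight, then the mean of $a_2$ over the Hamiltonian cycles is at least $(n-3)(n-4)/288$, and this is sharp.
\end{theorem}

A graph is \dfn{intrinsically linked} (IL) if every embedding of it contains a nontrivial link. The Colin de Verdi\`ere invariant $\mu(G)$ is the largest nullity of a weighting that has positive edge weights, has exactly one negative eigenvalue, and satisfies a transversality condition~\cite{CdV}. By Lov\'asz and Schrijver~\cite{LS}, together with~\cite{rst}, $G$ is IL iff $\mu(G)\ge5$. Thus Theorem~\ref{main} applies to every IL graph. Our second application replaces Colin de Verdi\`ere's three conditions by the nonvanishing of one polynomial.

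\begin{theorem}\label{IL}
A graph is IL iff one of its subdivisions has a weighting with nullity at least five and $\tau\neq0$.
\end{theorem}

We do not determine when these identities force a knot. In particular, we leave two questions open; see~\cite{MP} for recent work on $\mu$ and knots.

\begin{ques}
If $\mu(G)\ge5$, is $\tau$ negative for every weighting that realizes $\mu(G)$?
\end{ques}

\begin{ques}
If $\mu(G)\ge7$, must every embedding of $G$ contain a nontrivial knot?
\end{ques}

Section~\ref{secmin} contains the linear algebra, and Section~\ref{secD4} generalizes the $D_4$ lemma. We prove Theorems~\ref{main} and~\ref{bracket} in Section~\ref{secbr}. Each application then has its own section.

\section{Weightings and determinants}\label{secmin}

We first check that we may subdivide edges freely.

\begin{lemma}\label{sub}
A weighting of $G$ induces a weighting of any subdivision of $G$ with the same nullity and the same value of $\omega$ on each multicycle.
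\end{lemma}

\begin{proof}
Subdivide $e=uv$ by a vertex $z$. Give $uz$ the weight $1$ and $zv$ the weight $w_e$. Put $M_{zz}=1$, add $1$ to $M_{uu}$, and add $w_e^2$ to $M_{vv}$. The Schur complement of the entry $M_{zz}$ is the original matrix, so the nullity is unchanged. For a multicycle through $e$, neither factor of $\omega$ changes. For any other multicycle, the same Schur complement shows that the determinant is unchanged.
\end{proof}

Let $I=(i_1,\dots,i_r)$ and $J=(j_1,\dots,j_r)$ list $2r$ distinct vertices. Treating the entries of $M$ as independent variables, let
\[
\Delta(I;J)=\frac{\partial^r\det M}{\partial M_{i_1j_1}\cdots\partial M_{i_rj_r}}.
\]
Up to sign this is a minor of order $|V|-r$, so it vanishes when the nullity exceeds $r$. We use its standard expansion by paths:
\begin{equation}\label{paths}
\Delta(I;J)=\sum_{P}\sgn(\pi_P)\,\omega(P).
\end{equation}
Here $P$ runs over the unions of $r$ disjoint paths that join each $j_a$ to $i_{\pi_P(a)}$, for some permutation $\pi_P$. To verify this, take a permutation of $V$ sending each $i_a$ to $j_a$, and follow it from $j_a$ until it reaches $I$. This traces out $P$. The cycles that meet $I$ have total sign $(-1)^{|E(P)|}\sgn\pi_P$, and summing over the rest of the permutation gives $\det M[V\setminus V(P)]$.

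Now let $e_i=u_iv_i$, for $i=1,\dots,4$, be disjoint oriented edges. Consider the cycles containing all four, and the pairs containing two in each component. Orient such a multicycle $L$, and let $\epsilon(L)$ be $-1$ raised to the number of $e_i$ that it traverses backwards. This sign does not depend on the orientation chosen. For $j=2,3,4$, let $X_j$ be the sum of $\epsilon\omega$ over the cycles in which $e_j$ is opposite to $e_1$ in the cyclic order of the four edges. Let $Y_j$ be the sum of $\epsilon\omega$ over the pairs in which $e_j$ and $e_1$ share a component.

\begin{lemma}\label{key}
We have
\[
X_2-Y_3-Y_4=-w_{e_1}w_{e_2}w_{e_3}w_{e_4}\,\Delta(u_1,v_1,u_2,v_2;\,u_3,v_3,u_4,v_4).
\]
If the nullity is at least five, then $X_2+X_3+X_4=2(Y_2+Y_3+Y_4)$.
\end{lemma}

\begin{proof}
Add the four edges to a path system $P$ in~\eqref{paths}. The result is a multicycle $L$ whose components alternate between $\{e_1,e_2\}$ and $\{e_3,e_4\}$. Each multicycle counted by $X_2$, $Y_3$, or $Y_4$ arises exactly once.

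It remains to compare signs. Reversing an $e_i$ changes both $\epsilon(L)$ and $\sgn\pi_P$, while interchanging $e_3$ and $e_4$ changes neither. So it is enough to check two cases in which all four edges are traversed forwards. If $L$ is a pair, $\pi_P$ can be taken to be $(1\,2)(3\,4)$, which is even. If $L$ is a cycle through $e_1,e_3,e_2,e_4$ in that order, then $\pi_P$ is a $4$-cycle, which is odd. This proves the formula.

When the nullity is at least five, the formula and its two relabelings give $X_2=Y_3+Y_4$, $X_3=Y_2+Y_4$, and $X_4=Y_2+Y_3$. Now add.
\end{proof}

\section{The $D_4$ lemma for a weighted graph}\label{secD4}

In this section the nullity is four. Choose a matrix $N$ whose columns are a basis of $\ker M$, and call its rows $n_v\in\mathbb R^4$. Diagonalizing $M$ shows that the lowest order term of $\det(M+T)$, as a polynomial in the matrix $T$, is $\kappa\det(N^{t}TN)$ for a constant $\kappa\ne0$. Consequently, for $r=4$,
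\begin{equation}\label{rankone}
\Delta(I;J)=\kappa\det(n_{i_1},\dots,n_{i_4})\det(n_{j_1},\dots,n_{j_4}).
\end{equation}

Orient the edges. In a diagram, let $x$ be a crossing of sign $s(x)$ between $e=uv$ and $e'=u'v'$. Define
\[
\phi(x)=s(x)\,w_ew_{e'}\det(n_u,n_v,n_{u'},n_{v'}),\qquad \Phi=\sum_x\phi(x).
\]
Then $\Phi$ is an isotopy invariant. Indeed, self-crossings and crossings of adjacent edges contribute zero, and the second and third Reidemeister moves preserve the sum. Passing a strand across a vertex $v$ also preserves it, because
\[
\sum_{e=vu}w_e\,n_v\wedge n_u=n_v\wedge M_{vv}n_v=0.
\]

\begin{prop}\label{four}
For a weighting of nullity four, the quantity
\[
\sum_{\text{\rm cycles }C}\omega(C)a_2(C)-\frac12\sum_{\text{\rm pairs }L}\omega(L)\lk(L)^2+\frac\kappa8\,\Phi^2
\]
is the same in every embedding.
\end{prop}

\begin{proof}
It suffices to show that changing a crossing $x$ from negative to positive has no effect. Subdivide so that the strands of all the crossings lie on disjoint edges. The construction of Lemma~\ref{sub} preserves $\kappa$. It gives $n_z=n_u+w_en_v$, so it preserves each $\phi(y)$ as well.

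For another crossing $y$, form $X_2(y)$, $Y_3(y)$, and $Y_4(y)$ using the edges $e_1,e_2$ at $x$ and $e_3,e_4$ at $y$. By the skein relation, $a_2(C)$ changes by the linking number of the two loops obtained by smoothing $C$ at $x$, with a sign given by the directions in which $C$ traverses $e_1$ and $e_2$. That linking number is half the signed count of the crossings that interlace $x$ along $C$. So the first sum changes by
\[
\frac12\sum_{y\ne x}s(y)X_2(y).
\]
Writing $\lk$ as half a signed count of crossings, we see that $\frac12\sum\omega\lk^2$ changes by
\[
\frac12\sum_{y\neq x}s(y)\bigl(Y_3(y)+Y_4(y)\bigr).
\]
By Lemma~\ref{key} and~\eqref{rankone}, the first change minus the second is $-\frac\kappa2\phi(x)\sum_{y\ne x}\phi(y)$, where $\phi(x)$ is computed with $s(x)=1$. Meanwhile $\Phi^2$ changes by $4\phi(x)\sum_{y\neq x}\phi(y)$. The total change is zero.
\end{proof}

\textit{Remark}. The graph $D_4$ is a $4$-cycle in which each edge is doubled, giving bigons $C_1,\dots,C_4$. Weight the two edges of each bigon $1$ and $-1$, and weight the vertices $0$. Then $M=0$. The function $\omega$ is $\pm1$ on the Hamiltonian cycles, $0$ on the bigons, and $1$ on both pairs. Let $l=\lk(C_1,C_3)$ and $l'=\lk(C_2,C_4)$. Taking $N$ to be the identity, we get $\kappa=1$ and $\Phi=2(l-l')$. Comparing with a planar embedding, Proposition~\ref{four} says $\sum\pm a_2=ll'$. This is the $D_4$ lemma.

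\section{The Kauffman bracket}\label{secbr}

Expanding a determinant by the cycles of a permutation gives
\[
\det M=\sum_L(-2)^{|L|}w(L)p(L),
\]
where $|L|$ is the number of components. Applying this in the complement of a multicycle $L_0$, we have
\begin{equation}\label{free}
\sum_{L\supseteq L_0}(-2)^{|L|-|L_0|}w(L)p(L)=\omega(L_0).
\end{equation}
At $A=-1$ the bracket of $L$ is $(-2)^{|L|}$, so $Z(A)$ is a deformation of $\det M$. Expansions of this kind, with $\mathrm{SL}_2$ traces in place of the bracket, appear in the work of Kenyon~\cite{Ke}.

\subsection{Functions on pairings}

A function $t$ on the pairings of $2r$ points satisfies the \dfn{three-term relation} if $t(\pi)+t(\pi')+t(\pi'')=0$ whenever $\pi,\pi',\pi''$ pair some four points in the three possible ways and agree elsewhere. The first half of the next proof is the familiar connection between minors and the Temperley--Lieb algebra; compare~\cite{RS}.

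\begin{lemma}\label{vanish}
Mark $r\ge1$ disjoint paths in $G$, of which $s$ have length two and the others have length one. Let $t$ be a function on the pairings of their $2r$ ends that satisfies the three-term relation. Assume $t(\pi)=0$ whenever $\pi$ pairs the two ends of a marked path of length one. If the nullity exceeds $r+s$, then
\[
\sum_{L_0}\omega(L_0)\,t(\pi_{L_0})=0.
\]
The sum is over the multicycles that contain all the marked paths and have at least one in each component, and $\pi_{L_0}$ is the pairing made by the unmarked parts of $L_0$.
\end{lemma}

\begin{proof}
Order the $2r$ ends along a line. For a set $I$ of $r$ ends, let $\sigma_I(\pi)$ be the sign of $\pi$ as a bijection from $I$ to its complement, or $0$ if $\pi$ is not such a bijection. Each $\sigma_I$ satisfies the three-term relation: either all three terms vanish, or one vanishes and the other two have opposite signs.

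The relation lets us remove crossings, so a function satisfying it is determined by its values on noncrossing pairings. For a noncrossing pairing $\rho$, let $I(\rho)$ be its set of left ends; this set determines $\rho$. If $\sigma_{I(\rho)}(\rho')\ne0$, then every initial segment of the line contains at least as many left ends of $\rho'$ as of $\rho$. Hence the matrix $\sigma_{I(\rho)}(\rho')$, indexed by noncrossing pairings, is triangular with diagonal entries $\pm1$. It follows that $t$ is a linear combination of the $\sigma_I$.

Delete the $s$ midpoints from $G$. The nullity of what remains exceeds $r$. Let $P$ run over the systems of disjoint paths in this graph that pair up the $2r$ ends. By~\eqref{paths}, $\sum_P\omega(P)\sigma_I(\pi_P)=0$ for every $I$, and so $\sum_P\omega(P)t(\pi_P)=0$. A system that uses a marked edge pairs the ends of that edge and contributes nothing. Adding the marked paths to the other systems produces each $L_0$ once, and multiplies $\omega$ by a fixed product of edge weights.
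\end{proof}

\subsection{Proof of Theorem~\ref{bracket}}

We use Kauffman's tensor model~\cite{Ka}, which computes the bracket of a diagram in general position with respect to a height function. Each strand carries $\mathbb C^2$. Each maximum and minimum carries the matrix
\[
\begin{pmatrix}0&iA\\-iA^{-1}&0\end{pmatrix}.
\]
Each crossing carries $R=A^{\pm1}\mathrm{Id}+A^{\mp1}U$, where $U$ is a cap followed by a cup. The bracket is the contraction of these tensors. For the upper signs, in the basis $11,12,21,22$,
\[
R=\begin{pmatrix}A&0&0&0\\0&0&A^{-1}&0\\0&A^{-1}&A-A^{-3}&0\\0&0&0&A\end{pmatrix}.
\]

Let $\Pi$ be the map that interchanges the two tensor factors. For either kind of crossing, $R=-\Pi$ at $A=-1$, and both partial traces of $\Pi R$ equal $(A+A^{-1})\mathrm{Id}$. Since $A+A^{-1}=-2+(A+1)^2/A$, we can write
\begin{equation}\label{R}
R=-\Pi+(A+1)R_0+(A+1)^2\frac{\Pi}{2A},
\end{equation}
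where $R_0$ has Laurent polynomial entries and both partial traces of $\Pi R_0$ vanish. Likewise, write the tensor at an extremum as its value at $A=-1$ plus $A+1$ times a remainder.

Isotope the diagram of $G$ in the plane so that all edges leave each vertex upwards. Every passage of a cycle through a vertex is then a minimum. By a \dfn{site} we mean a crossing, an extremum inside an edge, or a vertex together with two of its edges. Substitute the decompositions above into $Z(A)$ and multiply out. We collect terms according to the set of \dfn{marked} sites, at which a summand other than the first is used, and according to the summands used there. The result is a sum of expressions
\begin{equation}\label{term}
(A+1)^j\sum_L w(L)p(L)\,b(L).
\end{equation}
Here $L$ runs over the multicycles that use all the marked sites. The contraction $b(L)$ has a fixed tensor at each marked site and is evaluated at $A=-1$ everywhere else. We show that the sum in~\eqref{term} is zero whenever $2j<k$. For $j=0$ it is $\det M=0$, so assume $j>0$.

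Regard the marked sites as boxes, each with two or four legs. At $A=-1$, over- and undercrossings agree, the Reidemeister moves hold, and curls have value $1$. A strand can also pass across a box, because a crossing is $-\Pi$ and the box has an even number of legs. Thus $b(L)$ is unchanged by a homotopy of the curves outside the boxes. Each component that meets no box contributes a factor $-2$. Therefore
\[
b(L)=(-2)^{|L|-|L_0|}\,t(\pi_{L_0}),
\]
where $L_0$ consists of the components that meet a box, and $t$ is a function on the pairings of the legs. The bracket skein relation at $A=-1$ says that $t$ satisfies the three-term relation. By~\eqref{free}, the sum in~\eqref{term} equals $\sum_{L_0}\omega(L_0)t(\pi_{L_0})$.

Now use Lemma~\ref{sub} to make the strands inside the boxes into disjoint paths. At a crossing marked with $R_0$, make each of the two strands a single edge. Pairing the ends of such a strand takes a partial trace of $\Pi R_0$, up to sign, so $t$ vanishes on these pairings. Make every other strand a path of length two.

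In the notation of Lemma~\ref{vanish}, a marked extremum or vertex adds $1$ to $j$ and $2$ to $r+s$. So does a crossing marked with $R_0$. A crossing marked with the last summand of~\eqref{R} adds $2$ to $j$ and $4$ to $r+s$. Hence $r+s=2j<k$, and the sum vanishes by that lemma. \qed

\subsection{Proof of Theorem~\ref{main}}

Put $A=-e^h$. Suppose a link diagram $L$ has components $C_1,\dots,C_c$, and let $\wri(C_i)$ be the sum of the signs of the self-crossings of $C_i$. The formulas for the first two derivatives of the Jones polynomial at $1$ (see~\cite{Mu}), restated for the bracket, are
\[
\log\frac{\langle L\rangle}{(-2)^c}=3h\sum_i\wri(C_i)+h^2\Bigl(\sum_i\bigl(2-48a_2(C_i)\bigr)+6\sum_{i<j}\lk(C_i,C_j)^2\Bigr)+O(h^3).
\]
By Theorem~\ref{bracket}, the coefficient of $h^2$ in $Z$ is zero. Using~\eqref{free} to sum over the components that play no part in a given term, we obtain
\begin{multline}\label{h2}
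-2\sum_C\omega(C)\Bigl(\tfrac92\wri(C)^2+2-48a_2(C)\Bigr)\\
+4\sum_{L=C\cup C'}\omega(L)\Bigl(9\wri(C)\wri(C')+6\lk(L)^2\Bigr)=0.
\end{multline}

To eliminate the writhes, take an ordered pair $(x,y)$ of crossings of the diagram of $G$. After subdividing, choose disjoint edges $e_1,e_2$ on the strands at $x$ and $e_3,e_4$ on the strands at $y$. We allow $x=y$, in which case each strand carries two of these edges. Multiply the second identity of Lemma~\ref{key} by $s(x)s(y)$ and sum over all $(x,y)$. The terms $X_2+X_3+X_4$ add up to $\sum\omega\wri^2$. The terms $Y_2$ count one self-crossing from each component of a pair, in either order. The terms $Y_3+Y_4$ count two crossings between the components, and so add up to $\sum\omega\,(2\lk)^2$. Hence
\[
\sum_C\omega(C)\wri(C)^2=\sum_{L=C\cup C'}\omega(L)\Bigl(4\wri(C)\wri(C')+8\lk(L)^2\Bigr).
\]
Substituting in~\eqref{h2} leaves $96\sum\omega a_2-48\sum\omega\lk^2-4\tau=0$, as required. \qed

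\section{The graphs $K_{n,n}$}

We first express the links of $K_{k,k}$ in terms of $\Lambda$. The corresponding step for complete graphs is in~\cite{MN2}.

\begin{lemma}\label{avg}
In an embedding of $K_{k,k}$ with $k\ge3$, the sum of $\lk^2$ over the pairs that contain all the vertices is $(k-3)(k-4)!^2\Lambda$. (For $k=3$ we read this as $0$.)
\end{lemma}

\begin{proof}
For $r\ge2$ and $u\in H^1(K_{r,r};\mathbb R)$, we claim that
\begin{equation}\label{quad}
\sum_{\text{Hamiltonian }C}u(C)^2=(r-2)!^2\sum_{\text{4-cycles }C}u(C)^2.
\end{equation}
Both sides are invariant under permutations of each of the two vertex classes. As a representation of this product of symmetric groups, $H^1$ is the tensor product of the two standard representations, and so is absolutely irreducible. The two quadratic forms are therefore proportional. To find the constant, let $u$ be dual to one edge. That edge lies in $(r-1)!^2$ Hamiltonian cycles and in $(r-1)^2$ four-cycles.

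Split $K_{k,k}$ into disjoint subgraphs $K_{r,r}$ and $K_{k-r,k-r}$, and apply~\eqref{quad} to the linking number on each side. An ordered pair of disjoint $4$-cycles belongs to $\binom{k-4}{r-2}^2$ such splittings. So the ordered pairs of cycles of lengths $2r$ and $2k-2r$ contribute
\[
\binom{k-4}{r-2}^2(r-2)!^2(k-r-2)!^2\cdot2\Lambda=2(k-4)!^2\Lambda.
\]
Sum over $r=2,\dots,k-2$ and divide by two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bip}]
For $k\geq4$, give $K_{k,k}$ edge weights $1$ and vertex weights $0$. The nullity is $2k-2\ge6$. On multicycles, $\omega$ is $1$ if no vertex is omitted, $-1$ if two are omitted, and $0$ otherwise. A pair of $4$-cycles lies in $(k-4)^2$ subgraphs $K_{k-1,k-1}$. So, by Lemma~\ref{avg},
\[
\sum\omega\lk^2=(k-3)(k-4)!^2\Lambda-(k-4)(k-4)!^2\Lambda=(k-4)!^2\Lambda.
\]

Now return to $K_{n,n}$, and let $T_j$ be the sum of $a_2-\frac1{24}$ over its $2j$-cycles. Adding the identities of Theorem~\ref{main} for all of its subgraphs $K_{k,k}$ gives
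\[
T_k-(n-k+1)^2\,T_{k-1}=\frac12(k-4)!^2\binom{n-4}{k-4}^2\Lambda.
\]
Multiply by $(n-k)!^2$ and sum over $k=4,\dots,n$. The left side telescopes, leaving
\[
T_n-(n-3)!^2\,T_3=\frac12(n-3)(n-4)!^2\Lambda.
\]
There are $n!(n-1)!/2$ Hamiltonian cycles and $6\binom n3^2$ hexagons. The stated identity follows, since
\[
\frac1{24}\left(\frac{n!(n-1)!}2-\frac{n!^2}6\right)=-(n-3)(n-4)!^2\binom n4\binom{n-1}3.
\]

For $n=4$ the identity reads $S_4-S_3=\Lambda/2-1$. So each $K_{4,4}$ contributes an even number to $\Lambda$, which gives the divisibility. By Sachs~\cite{sa}, each $K_{4,4}$ has a pair with odd linking number, and therefore $\Lambda\ge2\binom n4$. A polygon with six straight edges is an unknot or a trefoil~\cite{Ra}, so $S_3\geq0$ when the edges are straight. In that case
\[
S_n\ge(n-3)(n-4)!^2\binom n4\binom{n-1}4=\frac{(n-3)(n-4)}{288}\cdot\frac{n!(n-1)!}2.
\]

For sharpness, place the two vertex classes on two skew lines. A $2j$-cycle is then an arc presentation with $j$ arcs, which is unknotted for $j\le4$~\cite{Cr}. Thus $S_3=0$, and the case $n=4$ shows that each $K_{4,4}$ contributes exactly $2$ to $\Lambda$. Equality follows.
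\end{proof}

\section{The Petersen family}

A \dfn{$\ty$ move} replaces the edges of a triangle by a new vertex joined to its three corners. Robertson, Seymour, and Thomas~\cite{rst} showed that every IL graph has a minor in the Petersen family, whose members are $K_6$, $K_{3,3,1}$, and the graphs obtained from these by $\ty$ moves. They also showed that every other graph has an embedding in which each cycle bounds a disk whose interior misses the graph.

Call a weighting \dfn{good} if it has nullity at least five and $\tau\ne0$. The weightings of $K_6$ and $K_{3,3,1}$ in Table~\ref{tbl} are good. For $K_6$ we have $\tau=60-72=-12$. For $K_{3,3,1}$, the function $\omega$ is $1$ on the $36$ Hamiltonian cycles, $-2$ on the six hexagons that miss the apex, $-1$ on the $36$ pentagons, and $0$ on the remaining cycles. Again $\tau=-12$. The next lemma is the matrix form of the transfer in~\cite{NT}.

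\begin{lemma}\label{move}
Suppose $G$ has a good weighting with nonzero edge weights. Then so does any graph $G'$ obtained from $G$ by a $\ty$ move.
\end{lemma}

\begin{proof}
Let the triangle be $abc$ and the new vertex $z$. Set $\theta=w_{ab}w_{bc}w_{ca}$ and $M_{zz}=\theta$. Give $za$ the weight $w_{ab}w_{ac}$ and add $w_{za}^2/\theta$ to $M_{aa}$; treat $b$ and $c$ in the same way. The Schur complement of $M_{zz}$ is the original matrix, so the nullity is preserved.

Each cycle of $G$ other than $abc$ determines a cycle $C'$ of $G'$, by routing through $z$ whatever it uses of the triangle. We claim that $\omega(C')$ is $\theta$ times the sum of $\omega$ over the cycles that determine $C'$. If $C'$ misses $z$, this is the Schur complement formula. Suppose $C'$ contains the path $azb$, whose weight is $\theta w_{ab}$. If $C'$ contains $c$, it comes only from the cycle using $ab$, and the two determinants agree. Otherwise it also comes from the cycle using $acb$. In that case the amount added to $M_{cc}$ supplies the second term, because $w_{ab}w_{zc}^2/\theta=w_{ac}w_{cb}$.

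Finally, $\omega(abc)=0$ since the nullity exceeds three. So $\tau$ is multiplied by $\theta$.
\end{proof}

\begin{lemma}\label{split}
Form $G'$ from $G$ by splitting a vertex $v$ into $v_1$ and $v_2$, dividing its edges between them, and adding a path $v_1zv_2$. If $G$ has a good weighting, so does $G'$.
\end{lemma}

\begin{proof}
Put $w_{v_1z}=1$, $w_{zv_2}=-1$, $M_{v_1v_1}=M_{vv}$, and $M_{v_2v_2}=M_{zz}=0$. Add the row and column of $v_2$ to those of $v_1$. The row of $z$ then has a single nonzero entry, in the column of $v_2$, and the matrix without $z$ and $v_2$ is the original one. So the nullity is preserved.

A cycle through $v_1$ and $v_2$ that misses $z$ has $\omega=0$, as its determinant has a zero row. The other cycles correspond bijectively to those of $G$, and for each of them $\omega$ changes sign. If the cycle contains $z$, the sign comes from the edge weights. If not, it comes from expanding the determinant along the row and column of $z$. Thus $\tau$ changes sign.
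\end{proof}

\begin{proof}[Proof of Theorem~\ref{IL}]
Suppose $G$ is IL. It has a minor in the Petersen family, and this minor has a good weighting by Lemma~\ref{move}. Undo the contractions one at a time, using Lemma~\ref{split}. This gives a good weighting on a subdivision of a subgraph of $G$. Give the remaining edges weight $0$ and the remaining vertices weight $1$; this changes neither the nullity nor $\tau$.

Suppose instead that $G$ is not IL. Then it has an embedding in which every cycle is unknotted and every linking number is zero, and so do its subdivisions. By Theorem~\ref{main}, every weighting of a subdivision with nullity at least five has $\tau=0$.
\end{proof}

\end{document}
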